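\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\def\vU{\vec{U}}
\def\vB{\vec{B}}
\def\vF{\vec{F}}
\def\vG{\vec{G}}
\def\vZ{\vec{Z}}
\def\vN{\vec{N}}
\def\vH{\vec{H}}
\def\vW{\vec{W}}
\def\vJ{\vec{J}}
\def\vV{\vec{V}}
\def\vv{\vec{v}}
\def\vf{\vec{f}}
\def\vg{\vec{g}}
\def\vo{\vec{\omega}}
\def\vn{\vec{\nabla}}
\def\ep{\varepsilon}
\def\Cy{\mathcal{C}}
\DeclareMathOperator{\Div}{div}

\newtheorem{Theoreme}{Theorem}
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemme}{Lemma}[section]
\newtheorem{Remarque}{Remark}[section]

\title{\bf A short proof of partial regularity for\\ dissipative solutions of the MHD equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chamorro and He extended the Caffarelli--Kohn--Nirenberg criterion to dissipative solutions of the MHD equations, whose pressure is an arbitrary distribution. We give a short and self-contained proof of their theorem. Subtracting one fixed local average from the solution makes the pressure explicit. A single linear inequality between the local energies at dyadic scales then leads from the smallness of the gradient directly to boundedness.
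\end{abstract}

\noindent\textbf{Keywords:} MHD equations; dissipative solutions; partial regularity; local energy inequality.\\
\textbf{MSC2020:} 35Q35; 35B65; 76W05.

\section{Introduction}
We consider the incompressible three-dimensional magnetohydrodynamic (MHD) system
\begin{equation}\label{MHD}
\begin{cases}
\partial_t\vU=\Delta\vU-(\vU\cdot\vn)\vU+(\vB\cdot\vn)\vB-\vn P+\vF,&\Div\vU=\Div\vF=0,\\[2mm]
\partial_t\vB=\Delta\vB-(\vU\cdot\vn)\vB+(\vB\cdot\vn)\vU+\vG,&\Div\vB=\Div\vG=0,
\end{cases}
\end{equation}
on a bounded cylinder $\Omega=]a,b[\times B(x_*,r_*)\subset\mathbb{R}\times\mathbb{R}^3$. The unknowns are the velocity $\vU$, the magnetic field $\vB$ and the pressure $P$, while $\vF$ and $\vG$ are given forces. A weak solution is one for which \eqref{MHD} holds in $\mathcal{D}'(\Omega)$.

For the Navier--Stokes equations, Scheffer \cite{Sch} and Caffarelli, Kohn and Nirenberg \cite{CKN} based partial regularity on a local energy inequality. Lin \cite{Lin} later gave a proof by compactness. The theory was carried over to the MHD system by He and Xin \cite{HX}, and versions with forces are in \cite{CH1} and in the recent work of Ding, Huo and Zhang \cite{DHZ}. In all these papers the pressure is an integrable function.

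When $P$ is only a distribution, the product $P\vU$ in the energy inequality has to be redefined. Following Duchon and Robert \cite{DR}, this was done by Chamorro, Lemari\'e-Rieusset and Mayoufi \cite{CLM} for the Navier--Stokes equations, and by Chamorro and He \cite{CH} for \eqref{MHD}. Take $\theta\in\mathcal{D}(\mathbb{R})$ and $\varphi\in\mathcal{D}(\mathbb{R}^3)$ of integral one, write $T_{\alpha,\ep}$ for the convolution of a distribution $T$ with $\alpha^{-1}\ep^{-3}\theta(t/\alpha)\varphi(x/\ep)$, and set
\begin{equation}\label{bracket}
\langle\Div(P\vU)\rangle=\lim_{\ep\to0}\lim_{\alpha\to0}\Div\big(P_{\alpha,\ep}\vU_{\alpha,\ep}\big)\qquad\text{in }\mathcal{D}'(\Omega).
\end{equation}
The existence of this limit will be proved again below. Our goal is the main theorem of \cite{CH}.

\begin{Theoreme}[Chamorro--He]\label{Main}
There is an absolute constant $\epsilon^*>0$ with the following property. Let $(\vU,P,\vB)$ be a weak solution of \eqref{MHD} on $\Omega$ and let $(t_0,x_0)\in\Omega$. Suppose that
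\begin{itemize}
\item[1)] $\vU,\vB\in L^\infty_tL^2_x\cap L^2_t\dot H^1_x(\Omega)$, \ $\vF,\vG\in L^2_tH^1_x(\Omega)$ \ and \ $P\in\mathcal{D}'(\Omega)$;
\item[2)] the solution is \emph{dissipative}, meaning that
\begin{equation}\label{defM}
\begin{split}
M={}&-(\partial_t-\Delta)(|\vU|^2+|\vB|^2)-2(|\vn\otimes\vU|^2+|\vn\otimes\vB|^2)-2\langle\Div(P\vU)\rangle\\
&-\Div\big((|\vU|^2+|\vB|^2)\vU\big)+2\Div\big((\vU\cdot\vB)\vB\big)+2(\vF\cdot\vU+\vG\cdot\vB)
\end{split}
\end{equation}
is a non-negative locally finite measure on $\Omega$;
\item[3)] $\displaystyle\limsup_{r\to0}\frac1r\iint_{]t_0-r^2,t_0+r^2[\times B(x_0,r)}|\vn\otimes\vU|^2+|\vn\otimes\vB|^2\,dx\,dt<\epsilon^*$.
\end{itemize}
Then, on some neighborhood of $(t_0,x_0)$, the fields $\vU$ and $\vB$ are bounded and belong to $L^\infty_tH^2_x\cap L^2_tH^3_x$.
\end{Theoreme}

The proof in \cite{CH}, which is the only one we know, replaces the solution by a localized Biot--Savart integral of its curl and derives a companion system. It transfers dissipativity to that system by commutator lemmas. It then calls on two regularity theorems in Morrey spaces, taken from \cite{CH1} and \cite{CCHJ}. For the Navier--Stokes equations there are two other approaches to a distributional pressure. Wolf \cite{Wolf} uses a projection built on the stationary Stokes system. Kwon \cite{Kwon} combines the localization and the commutator lemma of \cite{CLM} with a compactness argument.

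The present proof uses no earlier regularity criterion, and it needs no commutator lemma, Calder\'on--Zygmund estimate, Morrey space or compactness argument. Two observations make this possible.
\begin{itemize}
\item The pressure can be corrected by a \emph{convolution}. If $E$ is a truncated Newtonian kernel and $\Delta E=\delta-\rho$, then $P-\rho*P=E*\Delta P$ is explicit. The operator $\mathrm{Id}-\rho\,*$ commutes with derivatives, so it can be applied to \eqref{MHD} as it stands. If the nonlinear term is left in the original unknowns, dissipativity is transferred by subtracting two identities.
\item The classical theory has two stages, first from a small gradient to a small energy, then from a small energy to boundedness. Both follow from \emph{one linear inequality}, \eqref{Key} below, whose coefficients are the quantities controlled by hypothesis 3).
\end{itemize}

Several ingredients are borrowed. The idea of absorbing the harmonic part of the pressure in a correction of the velocity comes from \cite{Wolf,CLM}, and the comparison of two mollified energy balances from \cite{CLM,CH}. Testing with a backward heat kernel, splitting into dyadic shells and subtracting constants from the energy density and the pressure go back to \cite{Sch,CKN}. Linear inequalities that sum over all larger scales were used for one-component criteria by Chae and Wolf \cite{CW}; see also \cite{WWZ}. The final bootstrap on the vorticity is Serrin's \cite{Ser}.

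\medskip
\noindent\textbf{Outline of the paper.} Section \ref{Sec_Notation} contains the notation and divides the proof into four steps. These occupy Sections \ref{Sec_Step1} to \ref{Sec_Step4}.

\section{Notation and strategy of the proof}\label{Sec_Notation}
We write $B_r=B(0,r)$ and $\Cy_r=]-r^2,r^2[\times B_r$. The symbol $*$ denotes convolution in space only. Up to the end of Section \ref{Sec_Step3}, the letters $C$ and $c$ denote positive absolute constants. We shall use the Sobolev and Poincar\'e inequalities in the form
\begin{align}
\|h\|_{L^6(B_r)}&\le C\big(\|\vn h\|_{L^2(B_r)}+r^{-1}\|h\|_{L^2(B_r)}\big),\label{Sob}\\
\|h-\bar h\|_{L^{6/5}(B_r)}&\le Cr^{1/2}\|\vn h\|_{L^1(B_r)},\label{Poinc}
\end{align}
where $\bar h$ is the mean of $h$ over $B_r$.

We group the unknowns and the forces into the $\mathbb{R}^6$-valued fields $\vZ=(\vU,\vB)$ and $\vf=(\vF,\vG)$, and we put
\begin{gather*}
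\vN=(\vN_1,\vN_2)=\big((\vU\cdot\vn)\vU-(\vB\cdot\vn)\vB,\ (\vU\cdot\vn)\vB-(\vB\cdot\vn)\vU\big),\\
\vJ=|\vZ|^2\vU-2(\vU\cdot\vB)\vB,\qquad\sigma=|\vZ|\,|\vn\otimes\vZ|.
\end{gather*}
Then $|\vN|\le C\sigma$, and \eqref{MHD} and \eqref{defM} become
\begin{gather}
(\partial_t-\Delta)\vZ+\vN+(\vn P,0)=\vf,\label{EqZ}\\
(\partial_t-\Delta)|\vZ|^2+2|\vn\otimes\vZ|^2+2\langle\Div(P\vU)\rangle-2\vf\cdot\vZ=-M-\Div\vJ.\label{EnZ}
\end{gather}
By hypothesis 1) and \eqref{Sob}, we have $\vZ,\vf\in L^2_tL^6_x$ and $\sigma\in L^2_tL^1_x$. Interpolation gives $\vZ\in L^3_{t,x}$, so $\vJ$ is integrable.

The hypotheses and the conclusion of Theorem \ref{Main} are preserved when $(\vZ,P,\vf)$ is replaced by $(\lambda\vZ,\lambda^2P,\lambda^3\vf)(t_0+\lambda^2t,x_0+\lambda x)$; in \eqref{bracket} this only rescales $\alpha$ and $\ep$. Taking $\lambda$ small, we may assume that $(t_0,x_0)=(0,0)$, that $\overline{\Cy_4}\subset\Omega$, and that
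\begin{equation}\label{Small}
\frac1r\iint_{\Cy_r}|\vn\otimes\vZ|^2\le\epsilon^*\qquad\text{for all }0<r\le2.
\end{equation}
From now on the solution enters the constants only through the finite, possibly large, number
\[
\Lambda=1+\|\vZ\|_{L^\infty_tL^2_x(\Cy_4)}+\|\vn\otimes\vZ\|_{L^2_{t,x}(\Cy_4)}+\|\sigma\|_{L^2_tL^1_x(\Cy_4)}+\|\vf\|_{L^2_tL^6_x(\Cy_4)}.
\]
The proof runs as follows.
\begin{itemize}
\item\textbf{Step 1.} We subtract a local average from $\vZ$ and obtain an energy inequality with an explicit pressure.
\item\textbf{Step 2.} We deduce a linear inequality for the averaged energies around any point of $\Cy_1$.
\item\textbf{Step 3.} We iterate it, using \eqref{Small}, and find that $\vZ$ is bounded near the origin.
\item\textbf{Step 4.} We gain two space derivatives from the $L^2$ theory of the heat equation.
\end{itemize}

\section{Subtracting a local average - Step 1}\label{Sec_Step1}
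Fix once and for all $\chi\in\mathcal{D}(B_1)$ equal to $1$ near the origin, and let $E(x)=-\chi(x)/(4\pi|x|)$. Then
\begin{equation}\label{Kernel}
\Delta E=\delta-\rho\quad\text{with }\rho\in\mathcal{D}(B_1),\qquad|\vn E(x)|\le C|x|^{-2},\qquad|\vn\otimes\vn E(x)|\le C|x|^{-3}.
\end{equation}
On $\Cy_3$ we define
\[
\vH=\rho*\vZ,\qquad\vW=\vZ-\vH,\qquad q=P-\rho*P,\qquad\vg=\vf+\rho*(\vN-\vf).
\]
We denote by $\vv=\vU-\rho*\vU$ the first three components of $\vW$, so that $\Div\vv=0$. Applying $\mathrm{Id}-\rho\,*$ to \eqref{EqZ} gives
\begin{equation}\label{EqW}
(\partial_t-\Delta)\vW+\vN+(\vn q,0)=\vg.
\end{equation}
The divergence of the first equation in \eqref{MHD} is $\Delta P=-\Div\vN_1$. Since $q=E*\Delta P$, we obtain
\begin{equation}\label{Pressure}
q(t,x)=-\int\vn E(x-y)\cdot\vN_1(t,y)\,dy.
\end{equation}
As $\vn E\in L^{6/5}(\mathbb{R}^3)$ and $\rho$ is smooth, Young's inequality yields, with all norms taken on $\Cy_3$,
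\begin{equation}\label{Bounds}
\|\vH\|_{L^\infty_{t,x}}+\|\vn\otimes\vH\|_{L^\infty_{t,x}}+\|\vg\|_{L^2_tL^6_x}+\|q\|_{L^2_tL^{6/5}_x}\le C\Lambda.
\end{equation}
In particular $\vW\in L^\infty_tL^2_x\cap L^2_tH^1_x(\Cy_3)$, and $q\vv$ is integrable.

\begin{Proposition}\label{Prop_Energy}
Under hypothesis 1), the limit \eqref{bracket} exists in $\mathcal{D}'(\Cy_3)$ and is independent of $\theta$ and $\varphi$. Moreover, in $\mathcal{D}'(\Cy_3)$,
\begin{equation}\label{EnW}
(\partial_t-\Delta)|\vW|^2+2|\vn\otimes\vW|^2+M=-\Div(\vJ+2q\vv)+2\vN\cdot\vH+2\vg\cdot\vW.
\end{equation}
\end{Proposition}
\textbf{Proof.} Mollify \eqref{EqZ} and \eqref{EqW}, and take the scalar products with $2\vZ_{\alpha,\ep}$ and $2\vW_{\alpha,\ep}$ respectively. Write $T_\star$ for $T_{\alpha,\ep}$. On any compact subset of $\Cy_3$, for small $\alpha$ and $\ep$, we get
\begin{align*}
(\partial_t-\Delta)|\vZ_\star|^2+2|\vn\otimes\vZ_\star|^2+2\Div(P_\star\vU_\star)-2\vf_\star\cdot\vZ_\star&=-2\vN_\star\cdot\vZ_\star,\\
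(\partial_t-\Delta)|\vW_\star|^2+2|\vn\otimes\vW_\star|^2+2\Div(q_\star\vv_\star)-2\vg_\star\cdot\vW_\star&=-2\vN_\star\cdot\vW_\star.
\end{align*}
Subtract the first identity from the second. The right-hand side becomes $2\vN_\star\cdot\vH_\star$. Now let $\alpha\to0$ and then $\ep\to0$.

In each of these limits $\vN_\star$ converges in $L^1_{loc}$, while $\vH_\star$ stays bounded and converges locally in measure. Hence $\vN_\star\cdot\vH_\star\to\vN\cdot\vH$ in $L^1_{loc}$. Locally, $\vZ_\star$ and $\vW_\star$ converge in $L^2_tH^1_x\subset L^2_tL^6_x$, the forces converge in $L^2_{t,x}$, and $q_\star$ converges in $L^2_tL^{6/5}_x$. So every term other than $\Div(P_\star\vU_\star)$ converges in $\mathcal{D}'$ to its unmollified counterpart. That remaining term therefore converges too, to a limit independent of $\theta$ and $\varphi$. Inserting \eqref{EnZ} in the limiting identity gives \eqref{EnW}.\hfill$\blacksquare$

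\begin{Remarque}
After translation and scaling, the proposition applies near every point of $\Omega$. Thus \eqref{bracket} and \eqref{defM} are well defined on all of $\Omega$.
\end{Remarque}

\section{A linear inequality for the local energies - Step 2}\label{Sec_Step2}
Fix a point $z=(t,x)\in\Cy_1$. For $k\ge0$ let $r_k=2^{-k}$ and $Q^k=]t-r_k^2,t[\times B(x,r_k)$, and define
\[
a_k=r_k^{-3/2}\Big(\|\vZ\|_{L^\infty_tL^2_x(Q^k)}+\|\vn\otimes\vZ\|_{L^2_{t,x}(Q^k)}\Big),\qquad e_k=r_k^{-1/2}\|\vn\otimes\vZ\|_{L^2_{t,x}(Q^k)},
\]
\[
Y_n=\max(\Lambda,a_0,\dots,a_n).
\]
These numbers are finite, and $Y_0=\Lambda$. The normalization of $a_k$ is that of an $L^\infty$ bound, whereas $e_k$ is the scale-invariant quantity of hypothesis 3).

\begin{Proposition}\label{Prop_Key}
Under hypotheses 1) and 2), there is an absolute constant $C_0\ge1$ such that, for all $z\in\Cy_1$ and all $n\ge0$,
\begin{equation}\label{Key}
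Y_n\le C_0R_n,\qquad\text{where}\quad R_n=\Lambda+\sum_{0\le k<n}e_kY_k.
\end{equation}
\end{Proposition}

In the rest of this section we use coordinates $(s,y)$ centered at $z$. In these coordinates the results of Step 1 hold on $]-1,0[\times B_2$. The Cauchy--Schwarz inequality, \eqref{Sob} and the bound $|\vH|\le C\Lambda$ give
\begin{equation}\label{Basic}
\|\sigma\|_{L^2_tL^1_x(Q^k)}\le r_k^2e_kY_k,\qquad\|\vZ\|_{L^2_tL^6_x(Q^k)}+\|\vW\|_{L^2_tL^6_x(Q^k)}\le Cr_k^{3/2}Y_k.
\end{equation}
The cubic terms and the pressure will be handled by the same estimate.

\begin{Lemme}\label{Lem_Osc}
Let $T$ be one of the functions $|\vZ|^2$, $\vU\cdot\vB$ or $q$, and let $k\ge0$. There is a function $m(s)$ of time alone such that
\[
\|T-m\|_{L^2_tL^{6/5}_x(Q^k)}\le Cr_k^{7/2}\Big(\Lambda+\sum_{j=0}^kr_j^{-1}e_jY_j\Big).
\]
\end{Lemme}
\textbf{Proof.} Put $r=r_k$. For the first two functions $|\vn T|\le2\sigma$. So \eqref{Poinc} and \eqref{Basic} give the bound $Cr^{5/2}e_kY_k$, which is the term $j=k$.

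For $T=q$, take $m(s)=-\int_{|y|>2r}\vn E(-y)\cdot\vN_1(s,y)\,dy$. By \eqref{Kernel},
\begin{align*}
\|\vn E(\cdot-y)\|_{L^{6/5}(B_r)}&\le Cr^{1/2}&&\text{if }|y|\le2r,\\
\|\vn E(\cdot-y)-\vn E(-y)\|_{L^{6/5}(B_r)}&\le Cr^{7/2}|y|^{-3}&&\text{if }|y|>2r.
\end{align*}
Only points $y\in B_2$ contribute to $m$ and to the values of $q$ on $B_r$. Hence \eqref{Pressure} and Minkowski's inequality give
\[
\|q(s,\cdot)-m(s)\|_{L^{6/5}(B_r)}\le Cr^{7/2}\int_{B_2}\frac{\sigma(s,y)}{(r+|y|)^3}\,dy\le Cr^{7/2}\Big(\int_{B_2}\sigma\,dy+\sum_{j=0}^kr_j^{-3}\int_{B_{r_j}}\sigma\,dy\Big).
\]
Take the $L^2$ norm over $s\in]-r_k^2,0[$. This interval is contained in $]-r_j^2,0[$ for every $j\le k$, so \eqref{Basic} concludes the proof.\hfill$\blacksquare$

\medskip
\noindent\textbf{Proof of Proposition \ref{Prop_Key}.} Let $n\ge1$. Fix a function $\eta\in\mathcal{D}(]-1,1[\times B_1)$, independent of $n$ and radial in $y$, with $0\le\eta\le1$ and $\eta=1$ on $Q^1$. For $s\le0$ set
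\[
\phi=\eta\,\Gamma,\qquad\Gamma(s,y)=(r_n^2-s)^{-3/2}\exp\Big(-\frac{|y|^2}{4(r_n^2-s)}\Big).
\]
Split $Q^0$ into the sets $A^k=Q^k\setminus Q^{k+1}$ for $0\le k\le n-2$, and $A^{n-1}=Q^{n-1}$. With $d=\sqrt{r_n^2-s}+|y|$, we have $\Gamma\le Cd^{-3}$ and $|\vn\Gamma|\le Cd^{-4}$. Also $d\ge r_k/2$ on $A^k$, and $(\partial_s+\Delta)\Gamma=0$. Therefore
\begin{equation}\label{Test}
\begin{gathered}
\phi\ge cr_n^{-3}\ \text{ on }Q^n,\qquad|(\partial_s+\Delta)\phi|\le C\ \text{ on }Q^0,\\
\phi\le Cr_k^{-3}\ \text{ and }\ |\vn\phi|\le Cr_k^{-4}\ \text{ on }A^k.
\end{gathered}
\end{equation}
Test \eqref{EnW} against $\phi$ times a non-negative smooth approximation of the indicator function of $\{s<\tau\}$, and use $M\ge0$. For almost every $\tau\in]-1,0[$ we obtain
\begin{equation}\label{Tested}
\int(|\vW|^2\phi)(\tau,y)\,dy+2\int_{-1}^\tau\!\int|\vn\otimes\vW|^2\phi\,dy\,ds\le C\Lambda^2+2I_1+I_2,
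\end{equation}
where $C\Lambda^2$ bounds the integral of $|\vW|^2|(\partial_s+\Delta)\phi|$ and
\[
I_1=\iint_{Q^0}\big(|\vN||\vH|+|\vg||\vW|\big)\phi,\qquad I_2=\int_{-1}^0\Big|\int(\vJ+2q\vv)\cdot\vn\phi\,dy\Big|\,ds.
\]

\begin{itemize}
\item\emph{The term $I_1$.} By H\"older's inequality, \eqref{Bounds}, \eqref{Basic} and \eqref{Test}, the contribution of $A^k$ is at most
\[
Cr_k^{-3}\Big(\Lambda\,r_k\|\sigma\|_{L^2_tL^1_x(Q^k)}+r_k^2\|\vg\|_{L^2_tL^6_x(Q^k)}\|\vW\|_{L^2_tL^6_x(Q^k)}\Big)\le C\Lambda\big(e_kY_k+r_k^{1/2}Y_k\big).
\]
We sum over $k<n$, using $\Lambda\le Y_n$ in the first term and $Y_k\le Y_n$ in the second. This gives $I_1\le CY_nR_n$.

\item\emph{The term $I_2$.} The field $\vJ+2q\vv$ is a linear combination of three products $T\vV$, with $T$ as in Lemma \ref{Lem_Osc} and $\vV\in\{\vU,\vB,\vv\}$. For $s\in]-r_k^2,0[$, the time slice $A^k(s)$ is a ball or a spherical shell centered at $0$. The function $\phi(s,\cdot)$ is constant on each of its boundary spheres. Since $\Div\vV=0$, the flux of $\vV$ through each of these spheres vanishes. Thus
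\[
\int_{A^k(s)}\vV\cdot\vn\phi\,dy=0\qquad\text{for almost every }s,
\]
and on $A^k$ we may replace $T$ by $T-m(s)$. By Lemma \ref{Lem_Osc}, \eqref{Basic} and \eqref{Test},
\begin{align*}
\int_{-r_k^2}^0\Big|\int_{A^k(s)}T\,\vV\cdot\vn\phi\,dy\Big|\,ds&\le Cr_k^{-4}\|\vV\|_{L^2_tL^6_x(Q^k)}\|T-m\|_{L^2_tL^{6/5}_x(Q^k)}\\
&\le CY_n\,r_k\Big(\Lambda+\sum_{j=0}^kr_j^{-1}e_jY_j\Big).
\end{align*}
We sum over $k<n$ and use $\sum_{k\ge j}r_k=2r_j$. This gives $I_2\le CY_nR_n$.
\end{itemize}

Since $\Lambda^2\le Y_nR_n$, the right-hand side of \eqref{Tested} is at most $CY_nR_n$. On the left, we take the essential supremum in $\tau$ of each term and use $\phi\ge cr_n^{-3}$ on $Q^n$. Finally $\vZ=\vW+\vH$, and by \eqref{Bounds} the field $\vH$ contributes at most $C\Lambda$ to $a_n$. We arrive at
\[
a_n^2\le CY_nR_n\qquad(n\ge1).
\]
The product $Y_nR_n$ is non-decreasing in $n$, and $Y_0^2=Y_0R_0$. Hence $Y_n^2\le C_0Y_nR_n$ for all $n\ge0$, and dividing by $Y_n$ gives \eqref{Key}.\hfill$\blacksquare$

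\section{Local boundedness - Step 3}\label{Sec_Step3}
We now fix $\epsilon^*=1/(8C_0^2)$.

\begin{Proposition}\label{Prop_Bounded}
Let $\ell\ge0$ be an integer such that $C_0^2\Lambda(3/4)^\ell\le1/2$. Then $\vZ\in L^\infty_{t,x}(\Cy_{r_\ell})$.
\end{Proposition}
\textbf{Proof.} Let $z\in\Cy_{r_\ell}$. We have $R_{n+1}=R_n+e_nY_n$ and, by definition, $e_n\le r_nY_n$. So \eqref{Key} gives
\begin{equation}\label{Rec}
R_0=\Lambda,\qquad R_{n+1}\le(1+C_0e_n)R_n,\qquad e_n\le C_0\,2^{-n}R_n.
\end{equation}
Consequently, for every $n\ge0$,
\begin{equation}\label{Impl}
C_0e_k\le\tfrac12\ \text{ for all }k<n\quad\Longrightarrow\quad R_n\le\big(\tfrac32\big)^n\Lambda\quad\Longrightarrow\quad C_0e_n\le C_0^2\Lambda\big(\tfrac34\big)^n.
\end{equation}
For $k\le\ell$, the cylinder $Q^k$ attached to $z$ lies in $\Cy_{2r_k}$. Then \eqref{Small} gives $e_k^2\le2\epsilon^*$, that is, $C_0e_k\le1/2$. By \eqref{Impl} and the choice of $\ell$, this bound extends by induction to every $k>\ell$.

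The last inequality of \eqref{Impl} therefore holds for all $n$, so that $\sum_nC_0e_n\le4C_0^2\Lambda$. Returning to \eqref{Rec}, we find
\[
r_n^{-5/2}\|\vZ\|_{L^2_{t,x}(Q^n)}\le a_n\le C_0R_n\le C_0\Lambda\exp(4C_0^2\Lambda)\qquad\text{for all }n\ge0.
\]
This bound is independent of $z$, and $|Q^n|=|B_1|\,r_n^5$. Lebesgue's differentiation theorem for parabolic cylinders gives $|\vZ(z)|\le C\Lambda\exp(4C_0^2\Lambda)$ for almost every $z\in\Cy_{r_\ell}$.\hfill$\blacksquare$

\section{Gain of regularity in the space variable - Step 4}\label{Sec_Step4}
In this section all function spaces are local on $\Cy_{r_\ell}$. We need three classical facts.
\begin{itemize}
\item[(a)] Let $j\in\{0,1\}$. If $h\in L^2_tH^j_x$ and $(\partial_t-\Delta)h\in L^2_tH^{j-1}_x$, then $h\in L^\infty_tH^j_x\cap L^2_tH^{j+1}_x$. This is the energy estimate for the heat equation, applied to $h$ times a cut-off function.
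\item[(b)] For balls $D'\Subset D$ and an integer $i\ge0$, \ $\|h\|_{H^{i+1}(D')}\le C_{i,D,D'}\big(\|\Delta h\|_{H^{i-1}(D)}+\|h\|_{L^2(D)}\big)$.
\item[(c)] On a ball $D$, \ $\|\vn h\|_{L^4(D)}^2\le C_D\|h\|_{L^\infty(D)}\|h\|_{H^2(D)}$ \ (Gagliardo--Nirenberg).
\end{itemize}

\noindent\textbf{End of the proof of Theorem \ref{Main}.} Let $\vo=\vn\wedge\vZ$, where the curl acts on each of the two vector components. By \eqref{EqZ} and the divergence conditions,
\[
(\partial_t-\Delta)\vo=\vn\wedge(\vf-\vN),\qquad-\Delta\vZ=\vn\wedge\vo.
\]
Recall that $\vf\in L^2_tH^1_x$ and $\vZ\in L^\infty_tL^2_x$. Applying (a) to the first equation, and then (b) to the second at almost every time, we get for $j\in\{0,1\}$
\begin{equation}\label{Boot}
\vZ\in L^2_tH^{j+1}_x\ \text{ and }\ \vN\in L^2_tH^j_x\quad\Longrightarrow\quad\vZ\in L^\infty_tH^{j+1}_x\cap L^2_tH^{j+2}_x.
\end{equation}
By Proposition \ref{Prop_Bounded}, $\vZ$ is bounded, so $\vN\in L^2_{t,x}$. Then \eqref{Boot} with $j=0$ gives $\vZ\in L^2_tH^2_x$. By (c), it follows that $|\vn\otimes\vZ|^2\in L^2_{t,x}$. Since
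\[
|\vn\otimes\vN|\le C\big(|\vZ|\,|\vn\otimes\vn\otimes\vZ|+|\vn\otimes\vZ|^2\big),
\]
we have $\vN\in L^2_tH^1_x$. Now \eqref{Boot} with $j=1$ gives $\vZ\in L^\infty_tH^2_x\cap L^2_tH^3_x$ on every cylinder compactly contained in $\Cy_{r_\ell}$. Undoing the rescaling of Section \ref{Sec_Notation} completes the proof.\hfill$\blacksquare$

\begin{thebibliography}{99}
\bibitem{CKN} L. Caffarelli, R. Kohn, L. Nirenberg, \emph{Partial regularity of suitable weak solutions of the Navier--Stokes equations}, Comm. Pure Appl. Math. 35 (1982), 771--831.
\bibitem{CW} D. Chae, J. Wolf, \emph{On the Serrin-type condition on one velocity component for the Navier--Stokes equations}, arXiv:1911.02699.
\bibitem{CCHJ} D. Chamorro, F. Cortez, J. He, O. Jarr\'{\i}n, \emph{On the local regularity theory for the magnetohydrodynamic equations}, Doc. Math. 26 (2021).
\bibitem{CH1} D. Chamorro, J. He, \emph{On the partial regularity theory for the MHD equations}, arXiv:2005.02697.
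\bibitem{CH} D. Chamorro, J. He, \emph{Regularity theory for the dissipative solutions of the MHD equations}, arXiv:2011.05177.
\bibitem{CLM} D. Chamorro, P.-G. Lemari\'e-Rieusset, K. Mayoufi, \emph{The role of the pressure in the partial regularity theory for weak solutions of the Navier--Stokes equations}, Arch. Ration. Mech. Anal. 228 (2018); arXiv:1602.06137.
\bibitem{DHZ} M. Ding, W. Huo, C. Zhang, \emph{Partial regularity of suitable weak solutions to the incompressible magnetohydrodynamic equations}, arXiv:2508.12317.
\bibitem{DR} J. Duchon, R. Robert, \emph{Inertial energy dissipation for weak solutions of incompressible Euler and Navier--Stokes equations}, Nonlinearity 13 (2000), 249--255.
\bibitem{HX} C. He, Z. Xin, \emph{Partial regularity of suitable weak solutions to the incompressible magnetohydrodynamic equations}, J. Funct. Anal. 227 (2005), 113--152.
\bibitem{Kwon} H. Kwon, \emph{The role of the pressure in the regularity theory for the Navier--Stokes equations}, arXiv:2104.03160.
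\bibitem{Lin} F. Lin, \emph{A new proof of the Caffarelli--Kohn--Nirenberg theorem}, Comm. Pure Appl. Math. 51 (1998), 241--257.
\bibitem{Sch} V. Scheffer, \emph{Hausdorff measure and the Navier--Stokes equations}, Comm. Math. Phys. 55 (1977), 97--112.
\bibitem{Ser} J. Serrin, \emph{On the interior regularity of weak solutions of the Navier--Stokes equations}, Arch. Ration. Mech. Anal. 9 (1962), 187--195.
\bibitem{WWZ} W. Wang, D. Wu, Z. Zhang, \emph{Scaling invariant Serrin criterion via one velocity component for the Navier--Stokes equations}, arXiv:2005.11906.
\bibitem{Wolf} J. Wolf, \emph{On the local pressure of the Navier--Stokes equations and related systems}, Adv. Differential Equations 22 (2017); arXiv:1611.01482.
\end{thebibliography}

\end{document}
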